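\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}

\title{Time-consistent sandwich extensions\\ of convex operators on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a time-consistent system of operators, defined on subsets of $L_p$, $p\in[1,\infty]$, to have a time-consistent convex extension between given weak time-consistent bounds. For convex operators on subspaces it is the sandwich condition alone. The time set is any totally ordered set, and no separability, stability of the domains, Fatou property, non-degeneracy or continuity is assumed. The result follows from a dynamic Hahn--Banach theorem in vector lattices, which also gives a representation by time-consistent linear systems. In continuous time we show that right-continuity is automatic for regular bounds, and that for non-degenerate bounds it can be obtained without regularity. Examples show that the remaining conditions on the bounds cannot be deleted.
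\end{abstract}

\section{Introduction}
The theorems of Hahn--Banach and K\"onig extend one functional while keeping it below a majorant, or between a minorant and a majorant, see \cite{FL}. Dynamic pricing asks for the simultaneous extension of many operators. A claim $X$ in a set $L_t\subseteq L_p(\F_t)$ of traded payoffs has at time $s<t$ a price $x_{s,t}(X)\in L_s$, and these prices are \emph{time-consistent}: $x_{r,t}=x_{r,s}\circ x_{s,t}$. One wants to price all claims in $L_p(\F_t)$, keeping time-consistency and staying between given bounds $m_{s,t}$ and $M_{s,t}$.

For linear prices this problem is studied in \cite{ADR,DE,BD1}. The last of these papers introduces the \emph{weak time-consistency} of the bounds. For convex prices, and for superlinear and sublinear weak time-consistent bounds, Bion-Nadal and Di Nunno \cite[Theorem 5.3]{BD2} obtain a right-continuous time-consistent extension on $[0,T]$, with c\`adl\`ag paths and a representation by equivalent probability measures. Besides the sandwich condition they assume that:
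\begin{enumerate}
\item[(A1)] the $\sigma$-algebras are countably generated, the $L_t$ are subspaces stable under multiplication by indicators and under bounded a.s.\ limits, and the $x_{s,t}$ have the Fatou property;
\item[(A2)] the given system is right-continuous;
\item[(A3)] the minorant $m_{0,T}$ is non degenerate;
\item[(A4)] if $p=\infty$, the majorants are regular;
\item[(A5)] the bounds satisfy a maximal inequality and continuity conditions in both time indices.
\end{enumerate}
The stability in (A1) is a strong requirement. Together with the projection property, it puts every simple $\F_s$-measurable variable in $L_s$, for all $s<T$. In general this excludes a market in which only finitely many claims are quoted.

To our knowledge \cite{BD2} is the most general result on this problem so far. The sequel \cite{BD3} extends risk measures under domination and sensitivity assumptions, and \cite{DKN} constructs the maximal extension of a single convex expectation. The duality theory of time-consistent convex systems is usually developed under some order continuity, see \cite{FP,BN} and the recent \cite{FLRZ}.

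\bigskip
Our results are the following.
\begin{enumerate}
\item \emph{Existence needs none of} (A1)--(A5). For convex operators on arbitrary subspaces containing the constants, a time-consistent sandwich preserving extension exists if and only if the sandwich condition holds (Theorem \ref{main}). The bounds may be just concave and convex, and the time set is any totally ordered set. We also give the exact condition for arbitrary maps on arbitrary subsets, a formula for the maximal extension, and a linear extension for linear data.
\item Every extension is a maximum of penalized time-consistent linear systems, with no continuity assumption (Theorem \ref{rep}).
\item Under (A4) alone, and so always when $p<\infty$, \emph{every} extension is right-continuous (Theorem \ref{rc}). In particular (A2) follows from the other hypotheses. Adding (A3), we recover the remaining conclusions of \cite[Theorem 5.3]{BD2} without (A1), (A2) and (A5) (Theorem \ref{cadlag}).
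\item Without (A4), a c\`adl\`ag extension still exists under (A2), (A3) and one of the conditions in (A5) (Theorem \ref{nonreg}).
\item The conditions on the bounds that remain cannot be deleted from these statements. In particular, without weak time-consistency the existence problem is NP-hard already in two periods (Section \ref{sharp}).
\end{enumerate}

The extension in \cite{BD2} is a limit along finite sets of dates, a procedure related to the semigroup envelopes of Nisio, see \cite{NR}. It can fail without regularity (Example \ref{expart}). We take instead a minimal element in a suitable class of weak time-consistent systems. This adapts to systems the classical proof of the Hahn--Banach theorem through minimal sublinear functionals \cite{FL}. The formula for the maximal extension is modelled on Perron's method. The use of supermartingales for the study of paths comes from \cite{BN,BD2}.

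\bigskip
Section 2 treats a single operator and Section 3 treats systems, both in vector lattices. Section 4 contains the sandwich extension theorem in $L_p$. Section 5 deals with continuous time and Section 6 with the role of the hypotheses.

\section{Convex operators and their static extension}
Let $\X$ and $\Y$ be Dedekind complete vector lattices. Operators are compared pointwise. Recall that $\Y$ is Archimedean: if $u\le w/n$ for all $n\geq1$, then $u\le0$. A convex operator $y:\X\to\Y$ satisfies, for $X,H\in\X$ and $n\geq 1$,
\begin{equation}\label{basic}
y(X+H)-y(X)\le\frac{y(X+nH)-y(X)}{n}\le\frac{y(2nH)+y(2X)-2y(X)}{2n}.
\end{equation}

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(i)] A convex operator dominated by a monotone operator is monotone.
\item[(ii)] Let $(y_i)$ be a non-empty chain of convex operators such that $(y_i(X_0))$ is bounded below for some $X_0$. Then $\inf_i y_i$ exists at every point and is convex.
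\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $y\le C$ with $C$ monotone, and $H\le0$, then $y(2nH)\le C(0)$ in \eqref{basic}.

(ii) Fix $j$. For $y_i\le y_j$ we have $y_i(X)\ge 2y_i(X_0)-y_j(2X_0-X)$, so the infimum exists. It is convex because the family is directed downward.
\end{proof}

Let $L\subseteq\X$ be non-empty, let $x:L\to\Y$ be any map, and let $C:\X\to\Y$ be convex and monotone. For $X\in\X$, let $G(X)$ be the set of the elements
\[
\lambda_0C(W)+\sum_{i=1}^n\lambda_i x(X_i)\qquad\text{with}\qquad X=\lambda_0W+\sum_{i=1}^n\lambda_iX_i,
\]
where $n\ge0$, $W\in\X$, $X_i\in L$, and $\lambda_0,\dots,\lambda_n\geq0$ sum to one. Consider the condition
\begin{equation}\label{D}
x(X)\le u\qquad\text{for all }X\in L,\ u\in G(X).
\end{equation}

\begin{proposition}\label{static}
The map $x$ has a convex extension to $\X$ dominated by $C$ if and only if \eqref{D} holds. In this case
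\begin{equation}\label{Phi}
\Phi(X):=\inf G(X),\qquad X\in\X,
\end{equation}
is the largest such extension, and it is monotone. If $L$ is a subspace and $x$ is convex, then \eqref{D} is equivalent to $x\le C$ on $L$.
\end{proposition}
\begin{proof}
If $y\le C$ is a convex extension, then $y(X)\le u$ for all $u\in G(X)$. This gives the necessity of \eqref{D} and the maximality.

Assume \eqref{D}. If $u\in G(X)$, $u'\in G(X')$ and $\lambda\in[0,1]$, then $\lambda u+(1-\lambda)u'$ dominates an element of $G(\lambda X+(1-\lambda)X')$: merge the two terms in $C$ by convexity. Fix $X_0\in L$. Since $C(2X_0-X)\in G(2X_0-X)$, we get $2x(X_0)\le u+C(2X_0-X)$ for all $u\in G(X)$. So $\Phi$ is well defined and convex. Clearly $\Phi\le C$, and $\Phi=x$ on $L$. Lemma \ref{elem} gives the monotonicity.

Finally let $L$ be a subspace and $x$ convex with $x\le C$. If $X\in L$ and $\lambda_0>0$, then $W\in L$, so $C(W)\ge x(W)$. Hence \eqref{D} follows from convexity. For the converse take $\lambda_0=1$.
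\end{proof}

\section{Extension and representation of systems of operators}
Let $\T$ be a totally ordered set and $(\X_t)_{t\in\T}$ a family of Dedekind complete vector lattices. A \emph{system} is a family of operators $\Psi_{s,t}:\X_t\to\X_s$, $s<t$. We write compositions as products and let $\Psi_{t,t}$ be the identity.

\begin{definition}
A system is \emph{weak time-consistent} if $\Psi_{r,s}\Psi_{s,t}\le\Psi_{r,t}$ for all $r<s<t$, and \emph{time-consistent} if equality holds. We denote by $\W$ the set of weak time-consistent systems of monotone convex operators.
\end{definition}

For $u\in\T$ define the \emph{cut} of $\Psi$ at $u$ by
\[
\Psi^u_{s,t}:=\begin{cases}\Psi_{s,u}\Psi_{u,t},& s<u<t,\\ \Psi_{s,t},&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{zorn}
\begin{enumerate}
\item[(i)] If $\Psi\in\W$, then $\Psi^u\in\W$ and $\Psi^u\le\Psi$.
\item[(ii)] Consider a non-empty chain in $\W$ which, for each $s<t$, is bounded below at some point of $\X_t$. Then its pointwise infimum exists and belongs to $\W$.
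\item[(iii)] Let $\cS\subseteq\W$ be non-empty, stable under cuts, and such that every non-empty chain in $\cS$ has a pointwise infimum in $\cS$. Then $\cS$ has minimal elements, and they are time-consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A composition of monotone convex operators is monotone and convex, and $\Psi^u\le\Psi$ by the definition of $\W$. Let $r<s<t$. If $u\le r$ or $u\ge t$, the three operators concerned are unchanged. Otherwise $\Psi^u_{r,s}\Psi^u_{s,t}$ equals $\Psi_{r,u}\Psi_{u,s}\Psi_{s,t}$ when $u\le s$, and $\Psi_{r,s}\Psi_{s,u}\Psi_{u,t}$ when $u\geq s$. In both cases it is at most $\Psi_{r,u}\Psi_{u,t}=\Psi^u_{r,t}$.

(ii) By Lemma \ref{elem} the infimum $\Psi$ exists and is convex and monotone. For every member $\Theta$ of the chain, $\Psi_{r,s}\Psi_{s,t}\le\Theta_{r,s}\Theta_{s,t}\le\Theta_{r,t}$.

(iii) Zorn's lemma gives a minimal element $\Psi$. By (i), $\Psi^u=\Psi$ for every $u$, which is time-consistency.
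\end{proof}

\subsection{The extension theorem}
Let $C\in\W$, let $L_t\subseteq\X_t$ be non-empty sets, and let $x_{s,t}:L_t\to L_s$ be maps with $x_{r,t}=x_{r,s}x_{s,t}$. When $x_{s,t}$ satisfies \eqref{D} with respect to $C_{s,t}$, we write $\Phi_{s,t}$ for its extension \eqref{Phi}. A \emph{subsolution on $[s,t]$} is a family $V_u\in\X_u$, $s\le u\le t$, such that
\[
V_u\le\Phi_{u,v}(V_v),\qquad s\le u<v\le t.
\]

\begin{theorem}\label{abs}
The family $x$ extends to a time-consistent system of convex operators dominated by $C$ if and only if each $x_{s,t}$ satisfies \eqref{D} with respect to $C_{s,t}$. In this case there is a largest such extension $\hat x$. It is monotone, and
\begin{equation}\label{perron}
\hat x_{s,t}(X)=\max\{V_s:\ V\text{ is a subsolution on }[s,t],\ V_t=X\}.
\end{equation}
\end{theorem}
\begin{proof}
The necessity is in Proposition \ref{static}. Assume the condition. The operator $\Phi_{r,s}\Phi_{s,t}$ is convex and dominated by $C_{r,s}C_{s,t}\le C_{r,t}$. It extends $x_{r,t}$, because $x_{s,t}(L_t)\subseteq L_s$. By maximality it is at most $\Phi_{r,t}$. Thus $\Phi\in\W$.

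Let $\cS$ be the set of the $\Psi\in\W$ such that $\Psi\le\Phi$ and
\begin{equation}\label{sub}
V_s\le\Psi_{s,t}(V_t)\quad\text{for all $s<t$ and all subsolutions $V$ on }[s,t].
\end{equation}
Then $\Phi\in\cS$. For $X\in L_t$, the family $V_u=x_{u,t}(X)$ is a subsolution. Hence every $\Psi\in\cS$ extends $x$. So Lemma \ref{zorn}(ii) applies to chains in $\cS$, and their infima satisfy \eqref{sub}. Cuts also preserve \eqref{sub}: a subsolution restricts to subintervals, so
\[
V_s\le\Psi_{s,u}(V_u)\le\Psi_{s,u}\Psi_{u,t}(V_t).
\]
By Lemma \ref{zorn}(iii), $\cS$ contains a time-consistent system $\hat x$.

If $y\le\Phi$ is any time-consistent system, then $u\mapsto y_{u,t}(X)$ is a subsolution. For $y=\hat x$, this and \eqref{sub} give \eqref{perron}. Every time-consistent convex extension $y\le C$ satisfies $y\le\Phi$ by Proposition \ref{static}, and therefore $y\le\hat x$ by \eqref{sub}.
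\end{proof}

\subsection{Time-consistent subgradients}
\begin{theorem}\label{subgrad}
Let $\Psi\in\W$, and let $V_t\in\X_t$, $t\in\T$, satisfy $\Psi_{s,t}(V_t)=V_s$ for all $s<t$. Then there is a time-consistent system $\ell$ of positive linear operators such that
\[
\ell_{s,t}(H)\le\Psi_{s,t}(V_t+H)-\Psi_{s,t}(V_t),\qquad H\in\X_t,\ s<t.
\]
\end{theorem}
\begin{proof}
{\it Step 1: The derivative of a system.}
For $\eps>0$ put $\Delta^\eps_{s,t}(H):=\eps^{-1}(\Psi_{s,t}(V_t+\eps H)-V_s)$. Then
\[
\Delta^\eps_{r,s}\Delta^\eps_{s,t}(H)=\eps^{-1}\big(\Psi_{r,s}\Psi_{s,t}(V_t+\eps H)-V_r\big)\le\Delta^\eps_{r,t}(H),
\]
so $\Delta^\eps\in\W$. These systems vanish at $0$ and decrease as $\eps\downarrow0$. By Lemma \ref{zorn}(ii), $D^V\Psi:=\inf_{\eps}\Delta^\eps$ belongs to $\W$. It is positively homogeneous, hence sublinear, and $D^V\Psi\le\Delta^1$.

\smallskip
{\it Step 2: A minimal sublinear system is linear.}
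Let $\cS$ be the set of the sublinear systems in $\W$ dominated by $D^V\Psi$. Lemma \ref{zorn} gives a minimal element $\ell\in\cS$, which is time-consistent. Fix $u\in\T$ and $X\in\X_u$, and put $W_s:=\ell_{s,u}(X)$ for $s\le u$. Apply Step 1 to $\ell$ and $W$ on the time set $\{s\le u\}$, and define
\[
\ell'_{s,t}:=(D^W\ell)_{s,t}\quad\text{if }t\le u,\qquad \ell'_{s,t}:=\ell_{s,t}\quad\text{if }t>u.
\]
Subadditivity gives $\ell'\le\ell$. The inequality $\ell'_{r,s}\ell'_{s,t}\le\ell'_{r,t}$ holds by Step 1 if $t\le u$, and by $\ell'\le\ell$ if $t>u$. Thus $\ell'\in\cS$, and so $\ell'=\ell$. For $s<u$ we conclude that
\[
\ell_{s,u}(-X)=\inf_{0<\eps\le1}\frac{\ell_{s,u}((1-\eps)X)-\ell_{s,u}(X)}{\eps}=-\ell_{s,u}(X).
\]
An odd sublinear operator is linear.
\end{proof}

\begin{corollary}\label{linear}
In Theorem \ref{abs}, let the $L_t$ be subspaces and the $x_{s,t}$ linear, with $x_{s,t}\le C_{s,t}$ on $L_t$. Then $x$ has a time-consistent linear extension dominated by $C$.
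\end{corollary}
\begin{proof}
Theorem \ref{subgrad}, applied to $\hat x$ and $V=0$, gives $\ell\le\hat x$. On the subspace $L_t$ the inequality $\ell_{s,t}\le x_{s,t}$ between linear maps is an equality.
\end{proof}

\section{Sandwich extensions of systems in $L_p$}
Let $(\Omega,\F,P)$ be any probability space and $(\F_t)_{t\in\T}$ a filtration indexed by a totally ordered set. Fix $p\in[1,\infty]$, with conjugate exponent $q$, and let $\X_t:=L_p(\F_t)$, with positive cone $\X_t^+$.

An operator $y$ on $\X_t$ or on $\X_t^+$ is \emph{weak $\F_s$-homogeneous} if $y(1_AX)=1_Ay(X)$ for all $A\in\F_s$. In particular $y(0)=0$. A \emph{price operator} $y:\X_t\to\X_s$ is a convex, monotone, weak $\F_s$-homogeneous operator with $y(X+\xi)=y(X)+\xi$ for all $\xi\in\X_s$. It has the projection property $y(\xi)=\xi$.

\begin{definition}
\emph{Bounds} are weak $\F_s$-homogeneous operators $m_{s,t},M_{s,t}:\X_t^+\to\X_s^+$, $s<t$, with $m_{s,t}$ concave and $M_{s,t}$ convex. They are \emph{weak time-consistent} if
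\begin{equation}\label{wtc}
m_{r,s}m_{s,t}\ge m_{r,t},\qquad M_{r,s}M_{s,t}\le M_{r,t},\qquad r<s<t.
\end{equation}
They are \emph{regular} if $p<\infty$, or if $p=\infty$ and $M_{s,t}(X_n)\to0$ a.s.\ whenever $X_n\downarrow0$ a.s.
\end{definition}

The bounds of \cite{BD2} are in addition positively homogeneous. For $p=\infty$ our definition also covers the entropic bounds $\pm\log E[e^{\pm X}|\F_s]$. It covers the trivial bounds too, $m=0$ and $M_{s,t}$ the $\F_s$-conditional essential supremum, which restrict no price operator and in general are not regular. Throughout Sections 4 and 5 we assume \eqref{wtc}.

The data are sets $L_t$ with $\R\subseteq L_t\subseteq\X_t$ and maps $x_{s,t}:L_t\to L_s$ such that
\[
x_{r,t}=x_{r,s}x_{s,t},\qquad x_{s,t}(c)=c\quad(c\in\R).
\]
The \emph{sandwich condition} is
\begin{equation}\label{sand}
m_{s,t}(Z)+x_{s,t}(X)\le M_{s,t}(Y)\qquad\text{whenever } Z+X\le Y,
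\end{equation}
for $s<t$, $X\in L_t$ and $Y,Z\in\X_t^+$. For general domains we need its convex form
\begin{equation}\label{csand}
\begin{gathered}
\lambda_0m_{s,t}(Z)+x_{s,t}(X)\le\lambda_0M_{s,t}(Y)+\sum_{i=1}^n\lambda_ix_{s,t}(X_i)\\
\text{whenever }\ \lambda_0Z+X\le\lambda_0Y+\sum_{i=1}^n\lambda_iX_i,
\end{gathered}
\end{equation}
where also $X_i\in L_t$, and $\lambda_0,\dots,\lambda_n\ge0$ sum to one. The case $\lambda_0=1$ is \eqref{sand}.

\begin{definition}
A \emph{sandwich extension} of $x$ is a time-consistent system of price operators which extends $x$ and satisfies \eqref{sand} for all $X\in\X_t$.
\end{definition}

\subsection{Existence and representation}
We first merge the two bounds into one majorant:
\[
C_{s,t}(X):=\essinf\{M_{s,t}(Y)-m_{s,t}(Z):\ Y,Z\in\X_t^+,\ Z+X\le Y\}.
\]
An operator satisfies the sandwich condition exactly when it is dominated by $C_{s,t}$ on its domain.

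\begin{lemma}\label{merge}
If \eqref{sand} holds, then $C\in\W$. Moreover, every convex operator $y\le C_{s,t}$ with $y(c)=c$ for all $c\in\R$ is a price operator.
\end{lemma}
\begin{proof}
We omit the indices $s,t$ when possible. If $Z+X\le Y$, then $Z\le Y+X^-$. So \eqref{sand}, applied to the claim $0$, gives
\[
\tfrac12m(Z)\le m(\tfrac12Z)\le M(\tfrac12Y+\tfrac12X^-)\le\tfrac12M(Y)+\tfrac12M(X^-).
\]
Thus $-M(X^-)\le C(X)\le M(X^+)$, and $C$ takes values in $\X_s$. It is clearly monotone and convex. If $Z+X\le Y$, then $m_{s,t}(Z)+C_{s,t}(X)\le M_{s,t}(Y)$, whence
\[
C_{r,s}C_{s,t}(X)\le M_{r,s}M_{s,t}(Y)-m_{r,s}m_{s,t}(Z)\le M_{r,t}(Y)-m_{r,t}(Z).
\]
This proves $C\in\W$.

Let $y$ be as stated. If $H\le0$ on $A\in\F_s$, then $y(2nH)\le M(2nH^+)=0$ on $A$. By \eqref{basic}, $y(X+H)\le y(X)$ on $A$. This gives monotonicity and, with $y(0)=0$, weak homogeneity. Taking $H=c$ in \eqref{basic} we get $y(X+c)\le y(X)+c$. For $\xi\in\X_s$ and rational $c$ it follows that $y(X+\xi)\le y(X)+c$ on $\{\xi\le c\}$. Hence $y(X+\xi)\le y(X)+\xi$. Replacing $(X,\xi)$ by $(X+\xi,-\xi)$ gives equality.
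\end{proof}

\begin{theorem}\label{main}
Let the bounds be weak time-consistent.
\begin{enumerate}
\item[(i)] The system $x$ has a sandwich extension if and only if \eqref{csand} holds.
\item[(ii)] If the $L_t$ are subspaces and the $x_{s,t}$ are convex, then $x$ has a sandwich extension if and only if \eqref{sand} holds. If the $x_{s,t}$ are linear, the extension can be chosen linear.
\item[(iii)] When sandwich extensions exist, there is a largest one $\hat x$, given by \eqref{perron}.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y$ be a sandwich extension. Under the premise of \eqref{csand}, monotonicity and convexity give
\[
x_{s,t}(X)\le\lambda_0y_{s,t}(Y-Z)+\sum_i\lambda_ix_{s,t}(X_i),
\]
and $y_{s,t}(Y-Z)\le M_{s,t}(Y)-m_{s,t}(Z)$. So \eqref{csand} and \eqref{sand} are necessary.

Conversely assume \eqref{csand}, and let $X=\lambda_0W+\sum_i\lambda_iX_i$. We can apply \eqref{csand} to every pair $Y,Z$ with $Z+W\le Y$. The infimum over these pairs gives \eqref{D} with respect to $C_{s,t}$. In case (ii), \eqref{D} follows from \eqref{sand} by the last assertion of Proposition \ref{static}. By Lemma \ref{merge}, we have $C\in\W$, and the sandwich extensions are exactly the time-consistent convex extensions dominated by $C$. Theorem \ref{abs} and Corollary \ref{linear} complete the proof.
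\end{proof}

Let $\mathcal P$ be the set of time-consistent systems of linear price operators. Given a sandwich extension $y$, its \emph{minimal penalty} is
\[
\alpha_{s,t}(\ell):=\esssup_{Y\in\X_t}\{\ell_{s,t}(Y)-y_{s,t}(Y)\}\ge0,\qquad\ell\in\mathcal P.
\]

\begin{theorem}\label{rep}
Let $y$ be a sandwich extension. Then
\[
y_{s,t}(X)=\max_{\ell\in\mathcal P}\{\ell_{s,t}(X)-\alpha_{s,t}(\ell)\},\qquad X\in\X_t.
\]
For given $t$ and $X$, one system $\ell^X$ attains the maximum for all $s<t$. It satisfies $\alpha_{u,v}(\ell^X)\in\X_u$ for all $u<v$, and $\ell^0\le y$. If the bounds are positively homogeneous, then $m\le\ell^X\le M$ on the positive cones.
\end{theorem}
\begin{proof}
Put $V_u:=y_{u,t}(X)$ for $u<t$ and $V_u:=X$ for $u\ge t$. Time-consistency and the projection property give $y_{u,v}(V_v)=V_u$. Theorem \ref{subgrad} provides $\ell=\ell^X$ with
\begin{equation}\label{sg}
\ell_{u,v}(H)\le y_{u,v}(V_v+H)-y_{u,v}(V_v),\qquad H\in\X_v.
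\end{equation}
Applying this to $\pm H$, we see that $\ell_{u,v}(H)=0$ on $A\in\F_u$ if $H=0$ on $A$, and that $\ell_{u,v}(\xi)=\xi$ for $\xi\in\X_u$. So $\ell\in\mathcal P$. Moreover \eqref{sg} says that
\begin{equation}\label{pen}
\alpha_{u,v}(\ell)=\ell_{u,v}(V_v)-V_u.
\end{equation}
With $v=t$ this shows that $\ell$ attains the value $y_{u,t}(X)$. No element of $\mathcal P$ exceeds it, by the definition of $\alpha$. For $X=0$, \eqref{sg} reads $\ell\le y$.

If the bounds are positively homogeneous and $Y\ge0$, then $n\ell(Y)\le y(nY)+\alpha(\ell)\le nM(Y)+\alpha(\ell)$, and in the same way $-n\ell(Y)\le-nm(Y)+\alpha(\ell)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Regular bounds}
\begin{lemma}\label{leb}
Let the bounds be regular.
\begin{enumerate}
\item[(i)] Let $y:\X_t\to\X_s$ be a price operator with $y\le M_{s,t}$ on $\X_t^+$. If $X_k\to X$ a.s.\ and $\sup_k|X_k|\in\X_t$, then $y(X_k)\to y(X)$ a.s.
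\item[(ii)] The systems $\ell^X$ of Theorem \ref{rep} have the form $\ell^X_{u,v}=E[f_{u,v}\,\cdot\,|\F_u]$, where
\[
f_{u,v}\in L_q(\F_v)^+,\qquad E[f_{u,v}|\F_u]=1,\qquad f_{u,w}=f_{u,v}f_{v,w}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $H_k\downarrow0$. Then $y(H_k)\downarrow0$. For $p=\infty$ this is regularity. For $p<\infty$, choose a subsequence with $G:=\sum_jjH_{k_j}\in\X_t$ and note that $y(H_{k_j})\le y(G)/j$. Now apply \eqref{basic} to $H_k$, and let $k\to\infty$ and then $n\to\infty$. We get $y(X+H_k)\downarrow y(X)$. With $H_k:=\sup_{j\ge k}|X_j-X|$, monotonicity and convexity give
\[
2y(X)-y(X+H_k)\le y(X-H_k)\le y(X_k)\le y(X+H_k).
\]

(ii) By \eqref{sg} and (i), the positive linear form $E[\ell^X_{u,v}(\cdot)]$ tends to $0$ along sequences decreasing to $0$. For $p<\infty$ it is norm continuous, being positive. So it has a density $f_{u,v}\in L_q(\F_v)^+$. Weak homogeneity gives the conditional form, and $\ell^X_{u,v}(1)=1$ the normalization. By time-consistency, $E[f_{u,w}H]=E[f_{u,v}f_{v,w}H]$ for all bounded $\F_w$-measurable $H\ge0$.
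\end{proof}

For regular bounds, $\hat x$ is a limit along finite sets of dates, as in \cite[Section 4]{BD2}. For $\pi=\{s=u_0<\dots<u_k=t\}\subseteq\T$ put $\Phi^\pi_{s,t}:=\Phi_{u_0,u_1}\cdots\Phi_{u_{k-1},u_k}$.

\begin{proposition}\label{part}
If the bounds are regular and \eqref{csand} holds, then $\hat x_{s,t}(X)=\essinf_\pi\Phi^\pi_{s,t}(X)$ for all $X\in\X_t$.
\end{proposition}
\begin{proof}
Put $U_t:=X$ and $U_u:=\essinf_\pi\Phi^\pi_{u,t}(X)$ for $u<t$. Since $\hat x\le\Phi$ is time-consistent, $U_u\ge\hat x_{u,t}(X)$. Let $u<v<t$. The operators $\Phi^\pi_{v,t}$ decrease under refinement, so $\Phi^{\pi_n}_{v,t}(X)\downarrow U_v$ for some sequence $(\pi_n)$. By Lemmas \ref{merge} and \ref{leb},
\[
U_u\le\Phi_{u,v}\Phi^{\pi_n}_{v,t}(X)\downarrow\Phi_{u,v}(U_v).
\]
Also $U_u\le\Phi_{u,t}(U_t)$. So $U$ is a subsolution, and \eqref{perron} gives $U_s\le\hat x_{s,t}(X)$.
\end{proof}

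\section{Sandwich extensions in continuous time}
Now $\T=[0,T]$, and the filtration is right-continuous and $P$-augmented. As in \cite{BD2}, a system $y$ is \emph{right-continuous} if $y_{s_n,t}(X)\to y_{s,t}(X)$ a.s.\ for all $X$ in the domain and all $s_n\downarrow s$ with $s<s_n\le t$. The minorant is \emph{non degenerate} if $E[m_{0,T}(1_B)]>0$ for all $B\in\F_T$ with $P(B)>0$. A sandwich extension satisfies $y_{s,t}=y_{s,T}$ on $\X_t$, so its paths need only be studied for $t=T$.

We use the following facts from \cite[Chapters V and VI]{DM}. A supermartingale $(U_u)_{u\in[s,T]}$, restricted to a countable set, has a.s.\ finite one-sided limits everywhere. If $s_n\downarrow s$, then $U_{s_n}$ converges a.s.\ to a limit which is at most $U_s$. If $\zeta>0$ is integrable, then $E[\zeta|\F_u]$ has a.s.\ a strictly positive infimum over any countable set of times.

\subsection{Regular bounds}
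\begin{theorem}\label{rc}
If the bounds are regular, every sandwich extension is right-continuous. In particular, \eqref{csand} implies that $x$ is right-continuous.
\end{theorem}
\begin{proof}
Let $y$ be a sandwich extension, $X\in\X_T$ and $V_u:=y_{u,T}(X)$. Let $f$ and $g$ be the densities of $\ell^0$ and $\ell^X$. From $\ell^0\le y$, \eqref{pen} and $\alpha\ge0$ we have
\[
E[f_{u,v}V_v|\F_u]\le V_u\le E[g_{u,v}V_v|\F_u],\qquad u<v.
\]
Fix $s<T$ and put $f_{s,s}=g_{s,s}=1$. By Lemma \ref{leb}(ii), on $[s,T]$ the process $f_{s,u}V_u$ is a supermartingale, $g_{s,u}V_u$ is a submartingale, and $f_{s,u}$, $g_{s,u}$ are martingales. Let $s_n\downarrow s$. Then $f_{s,s_n}\to1$ and $g_{s,s_n}\to1$ a.s. The supermartingale shows that $V_{s_n}$ converges a.s.\ to a limit at most $V_s$. The submartingale shows that this limit is at least $V_s$.
\end{proof}

The next lemma does not assume regularity. We use the theorem of Yosida and Hewitt \cite{YH} in the following form. For a positive linear form $\mu$ on $L_\infty(\mathcal G)$, there is a largest $\zeta\in L_1(\mathcal G)^+$ such that $E[\zeta H]\le\mu(H)$ for all $H\ge0$. Moreover, there are sets $B_n\in\mathcal G$ increasing a.s.\ to $\Omega$ such that $\mu(1_B)=E[\zeta 1_B]$ for all $B\in\mathcal G$ contained in some $B_n$.

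\begin{lemma}\label{limits}
Let the minorant be non degenerate, let $y$ be a sandwich extension, and let $X\in\X_T$. Then $V_u:=y_{u,T}(X)$, restricted to any countable set of times, has a.s.\ finite one-sided limits everywhere. If $y$ is right-continuous, then $V$ has a c\`adl\`ag version.
\end{lemma}
\begin{proof}
Let $\ell:=\ell^0\le y$ and $\mu(H):=E[\ell_{0,T}(H)]$. If $P(B)>0$, then
\begin{equation}\label{pos}
\mu(1_B)\ge-E[y_{0,T}(-1_B)]\ge E[m_{0,T}(1_B)]>0.
\end{equation}
It suffices to find a supermartingale $\zeta$ with $\zeta_T>0$ such that $\zeta V$ is a supermartingale. Indeed $\zeta_u\ge E[\zeta_T|\F_u]$ is then bounded away from zero on countable sets, and $V=(\zeta V)/\zeta$. If $p<\infty$ we take $\zeta_u:=f_{0,u}$, as in the previous proof, and \eqref{pos} gives $\zeta_T>0$.

Let $p=\infty$. Adding a constant, we may assume $X\ge1$, so that $1\le V_u\le\|X\|_\infty$. Let $\zeta_u$ be the Yosida--Hewitt density of the restriction of $\mu$ to $L_\infty(\F_u)$. Applying \eqref{pos} to $B_n\cap\{\zeta_T=0\}$ we get $\zeta_T>0$. Let $u<v$. Time-consistency gives $\mu=\mu\circ\ell_{u,v}$ on $\X_v$. Bounded $\F_u$-measurable factors can be taken out of $\ell_{u,v}$, by weak homogeneity and uniform approximation. Since $\ell_{u,v}(V_v)\le V_u$, for $H\in L_\infty(\F_u)^+$ we obtain
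\[
E\Big[\zeta_vV_v\frac{H}{V_u}\Big]\le\mu\Big(V_v\frac{H}{V_u}\Big)=\mu\Big(\ell_{u,v}(V_v)\frac{H}{V_u}\Big)\le\mu(H).
\]
The maximality of $\zeta_u$ gives $E[\zeta_vV_v|\F_u]\le\zeta_uV_u$. The case $X=1$ shows that $\zeta$ is a supermartingale.

For the last assertion, take on $[0,T)$ the right limits along the rationals. Together with $V_T$ they form a c\`adl\`ag process, which is a version of $V$ when $y$ is right-continuous.
\end{proof}

\begin{theorem}\label{cadlag}
Let the bounds be regular and the minorant non degenerate. Let $y$ be any sandwich extension, for instance $\hat x$, and let $X\in\X_t$. Then $(y_{s,t}(X))_{s\le t}$ has a c\`adl\`ag version. If the bounds are also positively homogeneous, then
\[
y_{s,t}(X)=\max_{R\in\mathcal R}\{E_R[X|\F_s]-\alpha_{s,t}(R)\},
\]
where $\alpha_{s,t}(R):=\esssup_{Y\in\X_t}\{E_R[Y|\F_s]-y_{s,t}(Y)\}$ and
\[
\mathcal R:=\{R\sim P\text{ on }\F_T:\ dR/dP\in L_q,\ E[\alpha_{0,T}(R)]<\infty\}.
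\]
One measure $R_X\in\mathcal R$ attains the maximum for all $s\le t$.
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{rc} and Lemma \ref{limits}. For the second, let $g$ be the densities of $\ell^X$. Since $\ell^X_{0,T}\ge m_{0,T}$, we have $g_{0,T}>0$. Put $dR_X:=g_{0,T}\,dP$. By Bayes' formula and Lemma \ref{leb}(ii), $E_{R_X}[\,\cdot\,|\F_u]=\ell^X_{u,v}$ on $\X_v$. The claim now follows from Theorem \ref{rep}.
\end{proof}

\subsection{Bounds which are not regular}
Let $p=\infty$. Upper and lower limits in time are understood in the essential sense, for example
\[
\limsup_{u\downarrow s}U_u:=\inf_{k\geq1}\ \esssup_{s<u<s+1/k}U_u.
\]
For adapted $U$ this variable is $\F_s$-measurable. Of the conditions (A5) we keep only the following one \cite[Definition 5.1, item 5]{BD2}: for $s<t$ and $Y\in\X_t^+$,
\begin{equation}\label{semi}
m_{s,t}(Y)\le\limsup_{u\downarrow s}m_{u,t}(Y),\qquad M_{s,t}(Y)\ge\liminf_{u\downarrow s}M_{u,t}(Y).
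\end{equation}

\begin{theorem}\label{nonreg}
Let $p=\infty$. Let the bounds be positively homogeneous and satisfy \eqref{semi}, let the minorant be non degenerate, and assume \eqref{csand}. Then $x$ has a right-continuous sandwich extension if and only if $x$ is right-continuous. In this case there is a largest one, and its price processes have c\`adl\`ag versions.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Assume that $x$ is right-continuous. For a system $\Psi$ of price operators, put
\[
\Psi^+_{s,t}(X):=\limsup_{u\downarrow s}\Psi_{u,t}(X),\qquad s<t.
\]
Since $|\Psi_{u,t}(X)|\le\|X\|_\infty$, this defines monotone convex operators from $\X_t$ to $\X_s$.

\smallskip
{\it Step 1: Right limits of sandwich extensions.}
Let $y$ be a sandwich extension and $s_n\downarrow s$. Choose a countable set of times which contains the $s_n$, and along which the essential suprema and infima of $y_{u,t}(X)$ over all the intervals $(s,s+1/k)$ are realized. Lemma \ref{limits} gives
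\begin{equation}\label{limeq}
y^+_{s,t}(X)=\liminf_{u\downarrow s}y_{u,t}(X)=\lim_n y_{s_n,t}(X).
\end{equation}
So $y$ is right-continuous if and only if $y^+=y$. Taking $y=\hat x$, we also see that $\Psi^+$ extends $x$ whenever $\Psi$ does.

\smallskip
{\it Step 2: $\hat x^+\le\hat x$.}
For $Y,Z\in\X_t^+$ we have $\hat x_{u,t}(2Y)\le2M_{u,t}(Y)$ and $\hat x_{u,t}(-2Z)\le-2m_{u,t}(Z)$. By \eqref{limeq} and \eqref{semi},
\[
\hat x^+_{s,t}(Y-Z)\le\tfrac12\hat x^+_{s,t}(2Y)+\tfrac12\hat x^+_{s,t}(-2Z)\le M_{s,t}(Y)-m_{s,t}(Z).
\]
So $\hat x^+_{s,t}$ is a convex extension of $x_{s,t}$ dominated by $C_{s,t}$, and hence $\hat x^+\le\Phi$. Given $X\in\X_t$, put $V_s:=\hat x^+_{s,t}(X)$ and $V_v:=\hat x_{v,t}(X)$ for $s<v\le t$. By time-consistency, $V_s=\hat x^+_{s,v}(V_v)\le\Phi_{s,v}(V_v)$. Thus $V$ is a subsolution on $[s,t]$, and \eqref{perron} gives $V_s\le\hat x_{s,t}(X)$.

\smallskip
{\it Step 3: A minimal system.}
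Let $\cS$ be the set of the $\Psi\in\W$ such that $\Psi\le\hat x$, $\Psi$ extends $x$, $\Psi^+\le\Psi$, and $\Psi\ge y$ for every right-continuous sandwich extension $y$. The members of $\cS$ consist of price operators by Lemma \ref{merge}, and $\hat x\in\cS$ by Step 2.

The set $\cS$ is stable under cuts and under infima of chains. Only the condition $\Psi^+\le\Psi$ needs comment. For chains it holds because $\Psi\mapsto\Psi^+$ preserves the order. For cuts, $(\Psi^u)^+_{s,t}$ equals $\Psi^+_{s,u}\Psi_{u,t}$ if $s<u<t$, and $\Psi^+_{s,t}$ otherwise. By Lemma \ref{zorn}, $\cS$ has a minimal element $\check x$, which is a sandwich extension.

We claim that $\check x^+\in\cS$. It extends $x$, and it dominates every right-continuous sandwich extension $y=y^+$, by Step 1. From $\check x^+\le\check x$ we get $\check x^+\le\hat x$ and $\check x^{++}\le\check x^+$. Finally
\[
\check x^+_{r,s}\check x^+_{s,t}(X)\le\check x^+_{r,s}\check x_{s,t}(X)=\check x^+_{r,t}(X).
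\]
This proves the claim, and minimality gives $\check x^+=\check x$. So $\check x$ is right-continuous, and it is the largest such extension by the definition of $\cS$. Lemma \ref{limits} gives the c\`adl\`ag versions.
\end{proof}

\section{The role of the hypotheses}\label{sharp}
\subsection{Weak time-consistency}
In this subsection \eqref{wtc} is not assumed. For regular and positively homogeneous bounds, it is necessary up to a tightening of the bounds.

\begin{proposition}
Let the bounds be regular and positively homogeneous, and let $y$ be a sandwich extension. Then $y$ is also a sandwich extension for some weak time-consistent bounds $m'\ge m$, $M'\le M$.
\end{proposition}
\begin{proof}
The sequence $y_{s,t}(nX)/n$ increases to a limit $S_{s,t}(X)\le M_{s,t}(X^+)$. The operator $S_{s,t}$ is sublinear, monotone and weak $\F_s$-homogeneous, and $y\le S$. By Lemma \ref{leb}(i), whose proof does not use \eqref{wtc}, and by convexity,
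\[
\tfrac1k\,y_{r,s}(kS_{s,t}(X))=\lim_n\tfrac1k\,y_{r,s}\big(\tfrac kn\,y_{s,t}(nX)\big)\le\lim_n\tfrac1n\,y_{r,t}(nX).
\]
So $S_{r,s}S_{s,t}\le S_{r,t}$. It suffices to take $M'(Y):=S(Y)$ and $m'(Z):=-S(-Z)$.
\end{proof}

For arbitrary bounds the sandwich condition is not sufficient, and no polynomial time test can replace it unless $\mathrm{P}=\mathrm{NP}$. Hardness results for the comparison of static and time-consistent risk measures are found in \cite{IPS}.

\begin{proposition}
For $\T=\{0,1,2\}$, finite $\Omega$ and piecewise linear data, it is NP-hard to decide whether a sandwich extension exists. This holds even for sublinear operators on subspaces which satisfy \eqref{sand} with $m=0$ and sublinear $M$.
\end{proposition}
\begin{proof}
Take a Boolean formula with non-empty clauses $c_1,\dots,c_k$, none of which contains both a literal $l$ and its negation $\bar l$. Let $\Lambda$ be the set of all literals and $\Omega:=\{c_1,\dots,c_k\}\cup\Lambda$, with the uniform probability. Let $\F_0$ be trivial, let the atoms of $\F_1$ be the points $c_j$ and the pairs $\{l,\bar l\}$, and let $\F_2$ be the power set. Let $L_0=\R$, and let $L_1=L_2$ be the functions constant on $\Lambda$. Let $x_{1,2}$ be the identity, and put
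\[
x_{0,1}(X)=x_{0,2}(X):=\tfrac12\max_jX(c_j)+\tfrac12X(\Lambda).
\]
Let $m=0$, let $M_{0,1}$ and $M_{1,2}$ be the conditional maxima, and put
\[
M_{0,2}(Y):=\max_j\max_{l\in c_j}\tfrac12\big(Y(c_j)+Y(l)\big).
\]
Then \eqref{sand} holds. We show that a sandwich extension exists exactly when the formula is satisfiable.

Given a satisfying assignment, choose a true literal $l_j\in c_j$ for each $j$. Let $y_{1,2}(X)$ equal $X(c_j)$ at $c_j$, and on each pair the value of $X$ at the true literal. Let $y_{0,1}$ and $y_{0,2}$ be given by $\max_j\frac12(X(c_j)+X(l_j))$. This is a sandwich extension.

Conversely let $y$ be a sandwich extension. Call $l$ true if $y_{1,2}(1_{\{\bar l\}})=0$. By convexity $y_{1,2}(1_{\{l\}})+y_{1,2}(1_{\{\bar l\}})\ge1$ on $\{l,\bar l\}$, so $l$ and $\bar l$ are not both true. Fix $j$. Let $Y$ be the indicator of the set formed by the point $c_j$ and the literals not in the clause $c_j$, and let $\delta:=\min_\Lambda y_{1,2}(Y)\ge0$. Then
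\[
\tfrac12=M_{0,2}(Y)\ge y_{0,1}y_{1,2}(Y)\ge x_{0,1}(1_{\{c_j\}}+\delta1_\Lambda)=\tfrac12(1+\delta).
\]
So $y_{1,2}(Y)$ vanishes on some pair. It equals $1$ on the pairs containing no literal of $c_j$. Hence it vanishes on a pair $\{l,\bar l\}$ with $l\in c_j$. There $Y=1_{\{\bar l\}}$, so $l$ is true. Thus every clause contains a true literal.
\end{proof}

\subsection{Regularity and non-degeneracy}
\begin{example}[Proposition \ref{part} needs regularity]\label{expart}
Let $p=\infty$ and $\T=\{0,1,2,\dots\}\cup\{\infty\}$. Let $N$ take every positive integer value with positive probability, and let $\eta$ be an independent fair sign. Let $\F_0$ be trivial and $\F_n=\sigma(N,\eta1_{\{N<n\}})$ for $1\le n\le\infty$. Take $L_t=\R$ and $m=0$. Let $M_{n,n+1}=E[\,\cdot\,|\F_n]$ for $1\le n<\infty$, and let all other $M_{s,t}$ be conditional essential suprema. Then \eqref{wtc} holds, and $\Phi_{s,t}$ is given by the same formula as $M_{s,t}$.

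If $n$ is the last finite point of $\pi$, then $\Phi_{n,\infty}(\eta)=1$ on $\{N\ge n\}\in\F_1$. It follows that $\Phi^\pi_{0,\infty}(\eta)=1$ for every $\pi$. On the other hand $\hat x_{n,n+1}=E[\,\cdot\,|\F_n]$ for $n\geq1$, so $\hat x_{n,\infty}(\eta)=0$ on $\{N=n\}$. Hence $\hat x_{1,\infty}(\eta)=0$ and $\hat x_{0,\infty}(\eta)=0$.
\end{example}

\begin{example}[Regularity and non-degeneracy cannot both be deleted]
Let $p=\infty$ and $T=1$. Let $(\eta_n)_{n\ge1}$ be independent signs with $P(\eta_n=1)=2/3$, and let $\F_t$ be the augmentation of $\sigma(\eta_n:1/n\le t)$. This filtration is right-continuous, by the zero-one law at $t=0$. Put
\[
W_t:=\sum_{1/n\le t}3^{-n}\eta_n,\qquad L_t:=\R+\R W_t,\qquad x_{s,t}(a+bW_t):=a+bW_s.
\]
The system $x$ is linear and right-continuous. Take the trivial bounds, which satisfy \eqref{wtc} and \eqref{semi}. The increment $W_t-W_s$ is independent of $\F_s$, and it is either zero or takes both signs. So \eqref{sand} holds and sandwich extensions exist. We show that none is right-continuous and none has the Fatou property.

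Let $y$ be one of them. Translation invariance gives $y_{1/(n+1),1/n}(a+b\eta_n)=a$ for $a\in\X_{1/(n+1)}$ and real $b$. By weak homogeneity and uniform approximation this holds for all $b\in\X_{1/(n+1)}$. Hence $y_{1/(n+1),1}(X)$ is the average of $X$ when $\eta_1,\dots,\eta_n$ are replaced by independent fair signs.

Split the positive integers into consecutive blocks $I_k$ of length $k^2$. Put $s_k:=1/(1+\max I_k)$ and $A_k:=\{\sum_{n\in I_k}\eta_n\le k^2/6\}$. By Chebyshev's inequality $P(A_k)\le36/k^2$, while for fair signs $A_k$ has probability at least $1-36/k^2$. Let $K$ be the last $k$ such that $A_k$ occurs, with $K=0$ if there is none. It is a.s.\ finite, and
\[
\big|y_{s_k,1}((-1)^K)-(-1)^k\big|\le72/k^2\quad\text{on }\{K\le k\}.
\]
So there is no right limit at $0$. Moreover $y_{s_k,1}(1_{\{K\le j\}})\le36/k^2$ for all $k>j$. Hence $y_{0,1}(1_{\{K\le j\}})=0$ for all $j$, although $1_{\{K\le j\}}\uparrow1$.
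\end{example}

In the last two examples $T=1$, $L_t=\R$, and $m=M=\ell$ on the positive cones for some $\ell\in\mathcal P$. Then $\ell$ is the only sandwich extension, because $y\le\ell$ and $y(X)\ge-y(-X)$.

\begin{example}[Theorem \ref{nonreg} needs \eqref{semi}]
Let $p=\infty$ and $\Omega=\{1,2,\dots\}$, with all points of positive mass. Let $\F_t$ be generated by the points $n$ with $1/n\le t$. For a free ultrafilter $\mathcal U$ put
\[
\ell_{0,t}(X):=\tfrac12E[X]+\tfrac12\lim_{\mathcal U}X(n),\qquad\ell_{s,t}:=E[\,\cdot\,|\F_s]\quad(s>0).
\]
This system is time-consistent, since $E[X|\F_s](n)=X(n)$ for large $n$, and it is non degenerate. For $X=1_{\{1\}}$, however, $\ell_{s,1}(X)\to E[X]=2\ell_{0,1}(X)$ as $s\downarrow0$.
\end{example}

\begin{example}[Theorem \ref{cadlag} needs non-degeneracy]
Let $p\in[1,\infty]$ and $\Omega=\{1,2,\dots\}\cup\{\infty\}$, with all points of positive mass. For $1-\frac1n\le s<1-\frac1{n+1}$, let $\F_s$ be generated by the points $k<n$, and put $\ell_{s,t}(X)(k):=X(k\wedge n)$. Let $\F_1$ be the power set. Then $\ell\in\mathcal P$ and the bounds are regular. If $X(k)=(-1)^k$ for finite $k$ and $X(\infty)=0$, then $\ell_{s,1}(X)(\infty)=(-1)^n$ has no limit as $s\uparrow1$.
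\end{example}

\end{document}
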